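# Reconstructing a surface from its silhouette: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallet, Lubbes, Schicho and Vršek showed how to reconstruct a surface in $\mathbb P^3$ with ordinary singularities from its silhouette and the images of its pinch points. We give a short proof of their theorem. The global step is an identity for the adjugate of one matrix. The local step is a hand calculation with quadratic and cubic polynomials. No dualizing sheaves, sheaf cohomology, blow-ups or computer algebra are used.

## 1. The theorem

Let $P=\mathbb C[x,y,z]$. Let $F\in P[w]$ be a squarefree form of degree $d\ge3$, monic in $w$, and put $F'=\partial F/\partial w$. Project the surface $S=\{F=0\}$ to $\mathbb P^2$ from $p=(0:0:0:1)$. We call the points of $S$ above $c\in\mathbb P^2$ the *roots over $c$*. The *silhouette* is the possibly nonreduced curve defined by the discriminant $D=\operatorname{disc}_wF$, of degree $d(d-1)$.

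Two surfaces are *equivalent* if they differ by a substitution $w\mapsto\lambda w+\ell$ with $\lambda\in\mathbb C^*$ and $\ell\in P_1$. Equivalent surfaces have the same silhouette. (For $d=2$ there is nothing to reconstruct: $S$ is equivalent to $w^2=D$.)

The surface has *ordinary singularities* if each of its germs is either a union of one, two or three smooth *sheets* with independent normals, or a *pinch point*, isomorphic to $w^2=u^2v$. The projection is *good* if the following hold.

**(G1)** $D=U^2V$ with $UV$ squarefree. Put $W=\{U=0\}$ and $B=\{V=0\}$. Each singular point of $B\cup W$, called a *special point*, is one of:

- a node or ordinary cusp of $B$, not on $W$;
- a node or ordinary triple point of $W$, not on $B$;
- a point where $B$ and $W$ are smooth and meet with multiplicity 1 (a *crossing*) or 2 (a *tangency*).

**(G2)** $\deg\gcd(F(c,w),F'(c,w))\le1$ for all but finitely many $c$.

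**(G3)** Pinch points lie over crossings. Over each triple point of $W$ lies a triple point of $S$. Over each tangency there is only one multiple root.

This is the setting of [GLSV]; see §2 there, together with the conventions of §4 and Appendix A.

Let $\mathcal O=\mathcal O_c$ be the ring of holomorphic germs at $c\in\mathbb P^2$, with maximal ideal $\mathfrak m$. We regard forms as germs by using an affine chart. Given $D$ and a set $\Sigma$ of crossings, define ideals $\mathfrak j_c\subset\mathcal O$ by the following table. Here $\xi,\eta$ are any affine coordinates centred at $c$ that give $U$ the indicated initial form.

| Point $c$ | Ideal $\mathfrak j_c$ |
|---|---|
| not special, or in $\Sigma$ | $(1)$ |
| node or cusp of $B$ | $\mathfrak m$ |
| crossing not in $\Sigma$ | $(U^2,V)$ |
| node of $W$, with $U=\xi\eta+\cdots$ | $(\xi^2,\eta^2)$ |
| tangency, with $U,V$ scaled to have equal linear parts | $(4V-U)+\mathfrak m^3$ |
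| triple point, with $U=\xi^3-\eta^3+\cdots$ | $(3\xi\eta-\gamma\xi^3,\ \xi^3+\eta^3)+\mathfrak m^4$ |

In the last row, $\gamma$ is the coefficient of $\xi^2\eta^2$ in $U$. Let $J\subset P$ be the homogeneous ideal of forms that lie in $\mathfrak j_c$ for every $c$. It is defined by linear conditions on 3-jets at the special points.

**Theorem 1** ([GLSV, §4, Algorithm 2]). *Suppose that $S$ has ordinary singularities and the projection is good. Let $\Sigma$ be the set of images of the pinch points, and put $e=(d-1)(d-2)$.*

1. *There are nonzero forms $G_1,G_2$ with $J_e=\mathbb CG_1$ and $J_{e+1}=P_1G_1\oplus\mathbb CG_2$. The form $G_1$ is coprime to $D$.*
2. *For any such $G_1,G_2$, let $I$ be the ideal of the image of the scheme $D=0$ under $(x:y:z)\mapsto(x:y:z:G_2/G_1)$. That is, $I$ is the kernel of*
$$P[w]\longrightarrow (P/(D))[1/G_1],\qquad w\longmapsto G_2/G_1 .$$
*Then $I=(\tilde F,\tilde F')$, where $\tilde F$ is the monic equation of a surface equivalent to $S$.*
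3. *$I_{d-1}$ is spanned by $H=\tilde F'$, and $\tilde F$ is the only element of $I_d$ with derivative $H$.*

*Thus $D$ and $\Sigma$ determine $S$ up to equivalence, by an explicit computation. Trying all sets $\Sigma$ of crossings yields a finite list containing, up to equivalence, every such surface with silhouette $D$.*

### Previous work and what is new

For smooth surfaces, the forms $G_1,G_2$ go back to Segre [Se]; see d'Almeida [dA] and Friedman–Leyenson [FL]. Segre's characterization of branch curves was extended to ordinary singularities in [FLLT].

The only proof of Theorem 1 known to me is that of [GLSV]. Its global part uses duality for a finite morphism of nonreduced curves, sheaf cohomology and the theorem on formal functions. Its local part computes seven conductor ideals in normal form. It then proves separately that they depend only on the plane curve, using a double blow-up at tangencies. Finally, it verifies formulas for them by computer algebra, including a fourteen-term differential expression at triple points.

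The new contributions are the proof in §§2–4 and the short formulas in the last two rows of the table. We start from an explicit ideal $K$ of minors, prove the theorem for $K$ by linear algebra, and check that $K=J$.

The choice of $K$ is suggested by the known relation between conductors, Fitting ideals and subresultants [MP, KLU, Bu]. No result of those papers or of [GLSV] is used. The outside tools are textbook facts: Jacobi's identity for minors, exactness of the Koszul complex of $x,y,z$, Fitting's lemma and Weierstrass preparation.

Section 5 is not needed for Theorem 1. It shows how to test the candidates on the finite list, and gives a short proof that a general projection is good.

## 2. The global step

This section uses only (G2) and $D\neq0$.

The graded ring $A=P[w]/(F')$ is a free $P$-module with basis $1,w,\dots,w^{d-2}$. Let $M$ be the matrix of multiplication by $F$ on $A$. After scaling $D$ we have $\det M=D$. Define
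$$K=\text{the ideal of }P\text{ generated by the entries of }\operatorname{adj}M .$$
The corank of $M(c)$ is $\deg\gcd(F(c,w),F'(c,w))$. So by (G2), $K$ has finitely many zeros in $\mathbb P^2$.

**Proposition 2.** *Statements 1–3 of Theorem 1 hold with $K$ in place of $J$. Moreover, a form that lies in $K\mathcal O_c$ for every $c$ lies in $K$.*

*Proof.* By Cayley–Hamilton, $\operatorname{adj}M$ is a polynomial in $M$. It is therefore multiplication by an element $T\in A$ with $FT=D$. In particular $F$ is a nonzerodivisor on $A$, and $T$ is homogeneous of degree $d(d-2)$.

Let $\tau:A\to P$ take the coefficient of $w^{d-2}$, and put
$$\varphi(a)=\tau(Ta),\qquad g_1=\varphi(1),\qquad g_2=\varphi(w).$$
The map $\varphi$ is $P$-linear and raises degrees by $e$.

The pairing $\tau(ab)$ is perfect, since its matrix has ones on the antidiagonal and zeros above it. Hence the matrix of the pairing $\varphi(ab)$ is an invertible matrix times $\operatorname{adj}M$. This gives $K=\varphi(A)$. By Jacobi's identity, the $2\times2$ minors of $\operatorname{adj}M$ are divisible by $\det M$. Therefore
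$$\varphi(a)\varphi(b)\equiv g_1\,\varphi(ab)\pmod D. \tag{1}$$

A common prime factor of $g_1$ and $D$ would divide every $\varphi(a)^2$ by (1), and $K$ would vanish on a curve. So $g_1$ is coprime to $D$. Next,
$$D\mid\varphi(a)\iff a\in FA. \tag{2}$$
Indeed, $\varphi(Fb)=D\tau(b)$. Conversely, if $D\mid\varphi(a)$, then (1) gives $D\mid\tau(Tab)$ for all $b$. Since the pairing is perfect, $Ta\in DA$. Multiplying by $F$ and cancelling $D$ gives $a\in FA$.

It follows that $N=\ker\varphi$ equals $F\cdot\ker\tau$. This is a free $P$-module, and it is zero in degrees below $d$.

*Statement 1.* The map $\varphi$ takes $A_0=\mathbb C$ and $A_1=P_1\oplus\mathbb Cw$ isomorphically onto $K_e$ and $K_{e+1}$. So we may take $G_i=g_i$.

*Statement 2.* By (1), $a\mapsto\varphi(a)/g_1$ is a $P$-algebra homomorphism $A\to(P/(D))[1/g_1]$. It sends $w$ to $g_2/g_1$, and its kernel is $FA$ by (2). Thus $I=(F,F')$ when $G_i=g_i$. Any other choice has $G_2/G_1=\lambda g_2/g_1+\ell$ with $\lambda\ne0$, and replaces $F$ by $\tilde F=\lambda^dF(x,y,z,(w-\ell)/\lambda)$.

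*Statement 3.* The assertion about $I_{d-1}$ is now clear. Two elements of $I_d$ with the same derivative differ by an element of $I\cap P=(D)$. This element is zero because $d<\deg D$.

*The last assertion.* Let the form $g$ lie in every $K\mathcal O_c$. Since $K$ has finitely many zeros, analytic and algebraic local membership agree, so $(x,y,z)^ng\subset K$ for some $n$. By induction it suffices to treat $n=1$.

Put $\mathbf x=(x,y,z)$ and write $g\mathbf x=\varphi(\mathbf a)$ with $\mathbf a\in A^3$. The cross product $\mathbf x\times\mathbf a$ lies in $N^3$, and its dot product with $\mathbf x$ is zero. Exactness of the Koszul complex on the free module $N$ gives $\mathbf x\times\mathbf a=\mathbf x\times\mathbf n$ with $\mathbf n\in N^3$. Exactness on $A$ then gives $\mathbf a-\mathbf n=a\mathbf x$ with $a\in A$. Applying $\varphi$ yields $g=\varphi(a)\in K$. ∎

It remains to prove that $K\mathcal O_c=\mathfrak j_c$ for every $c$.

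## 3. The local factors of $F$

Fix $c$. Write $\sim$ for equality up to a unit, and $\operatorname{ord}$ for the order of vanishing at $c$.

By Weierstrass preparation, $F=\prod_qf_q$ in $\mathcal O[w]$, with one monic factor for each root $q$ over $c$. Its degree $m_q$ is the multiplicity of the root. When studying one factor we translate $w$ by an element of $\mathcal O$, so that
$$f_q=w^m+a_2w^{m-2}+\dots+a_m,\qquad a_i\in\mathfrak m,\quad m=m_q .$$
For a multiple root $q$, put $\delta_q=\operatorname{disc}f_q$. The following four facts use only (G1) and (G2).

**(A)** *If $S$ is smooth at $q$, the initial form of $\delta_q$ is the $(m-1)$st power of a linear form. Otherwise $\operatorname{ord}\delta_q\ge m$.*

The discriminant has weight $m(m-1)$ when $a_i$ has weight $i$. So it equals $\pm m^ma_m^{m-1}$ plus monomials of degree at least $m$ in the $a_i$. Smoothness means $a_m\notin\mathfrak m^2$.

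**(B)** *$D\sim\prod\delta_q$, and the $\delta_q$ are pairwise coprime nonunits.*

The resultants of different $f_q$ are units. A common branch of two $\delta_q$ would violate (G2).

**(C)** *Each repeated branch of $\delta_q$ is the image of a curve of singular points of $S$ through $q$.*

Near a general point of the branch, (G2) shows that $f_q$ has just one nonlinear factor, of the form $w^2-\delta$ with $\delta\sim\delta_q$. This is singular above the branch.

**(D)** *If $\delta_q\sim u$ or $\delta_q\sim u^2$ with $\operatorname{ord}u=1$, then $m_q=2$.*

This follows from (A) and (C). In particular, by (B), over a non-special point there is at most one nonlinear factor, and it is quadratic.

We also use the product formula for discriminants. If $S$ is a union of sheets at $q$, with Weierstrass polynomials $h_j$, then
$$\delta_q\sim\prod_j\operatorname{disc}h_j\ \prod_{i<j}\operatorname{Res}(h_i,h_j)^2. \tag{3}$$
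Each resultant lies in $\mathfrak m$, and $\operatorname{ord}\operatorname{disc}h_j=\deg h_j-1$ by the argument for (A).

**Lemma 3.** *Under the hypotheses of Theorem 1, the nonlinear factors over a special point are as follows.*

- (a) *Point of $\Sigma$: one quadratic.*
- (b) *Node, or crossing not in $\Sigma$: two quadratics.*
- (c) *Cusp: one cubic $w^3+aw+b$, with $(a,b)=\mathfrak m$.*
- (d) *Tangency: one cubic $(w-2t)\big((w+t)^2-v\big)$, with $(t,v)=\mathfrak m$. Here $V\sim v$ and $U\sim v-9t^2$.*
- (e) *Triple point: one cubic $w^3-3stw-(s^3+t^3)$, with $(s,t)=\mathfrak m$. Here $U\sim s^3-t^3$.*

*Proof.* Let $c$ be a triple point, so that $\operatorname{ord}D=6$. By (G3), some root over $c$ has three sheets. The resultants in (3) already contribute order 6. So the sheets have degree one and there is no other multiple root.

The three roots $r_0,r_1,r_2\in\mathfrak m$ of this cubic have sum zero. Hence $r_j=\omega^js+\omega^{-j}t$ for some $s,t\in\mathfrak m$, where $\omega$ is a primitive cube root of unity. This gives Cardano's form (e), with discriminant $-27(s^3-t^3)^2$. Since $W$ has three distinct tangents, $(s,t)=\mathfrak m$.

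At any other special point, $D$ has order at most 4 and at most two branches. By (3), no root has three sheets.

Suppose there are several multiple roots. By (B), there are exactly two, one for each branch. The branches are smooth by (G1), so both factors are quadratic by (D), and neither defines a pinch point. By (G3), $c$ is not a tangency. This is case (b).

Suppose instead that there is one multiple root $q$, so that $D\sim\delta_q$. There are three possibilities.

*$S$ is smooth at $q$.* By (C), $c\notin W$. By (A), $c$ is then a cusp and $m_q=3$. So $f_q=w^3+aw+b$ with $\operatorname{ord}b=1$, and $D\sim4a^3+27b^2$. The smooth curve $b=0$ meets the cusp with multiplicity $3\dim\mathcal O/(a,b)$. A smooth curve meets an ordinary cusp with multiplicity at most 3, so $(a,b)=\mathfrak m$. This is (c).

*$S$ has two sheets at $q$.* Then $c\in W$ by (3). The singular curve is smooth at $q$, so $W$ has only one branch at $c$ by (C). Hence $c\in B\cap W$ and $\operatorname{ord}D=3$. By (3), the sheets have degrees 1 and 2. So $f_q$ has the shape in (d) with $t,v\in\mathfrak m$, and $D\sim v(v-9t^2)^2$. Thus $V\sim v$ and $U\sim v-9t^2$. These curves meet with multiplicity $2\dim\mathcal O/(t,v)$, so $c$ is a tangency and $(t,v)=\mathfrak m$. This is (d).

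*$q$ is a pinch point.* Then $c\in\Sigma$ is a crossing, and $m_q\le3$ by (A). If $f_q=w^3+aw+b$, then $b\in\mathfrak m^2$, so the cubic part of $D\sim4a^3+27b^2$ is a cube. This is false at a crossing. Hence $m_q=2$, which is (a). ∎

## 4. Reading $K$ from the silhouette

By Fitting's lemma [Ei, §20.2], the ideal of $(n-1)$-minors of an $n\times n$ matrix depends only on its cokernel. Over $\mathcal O$, the Chinese remainder theorem gives
$$\operatorname{coker}M=\mathcal O[w]/(F,F')=\bigoplus_q\mathcal O[w]/(f_q,f_q').$$
A linear factor contributes zero, and a quadratic factor contributes $\mathcal O/(\delta_q)$. A cubic $w^3+aw+b$ contributes the cokernel of
$$\begin{pmatrix}b&-2a^2/9\\ 2a/3&b\end{pmatrix}.$$
Therefore, according to the nonlinear factors present,
$$K\mathcal O=\begin{cases}(1)&\text{for none, or one quadratic},\\ (\delta_1,\delta_2)&\text{for two quadratics},\\ (a,b)&\text{for one cubic }w^3+aw+b.\end{cases}$$
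With Lemma 3 and (B), this proves $K\mathcal O=\mathfrak j_c$ in the first three rows of the table. We check the other three.

**Node of $W$.** Here $K\mathcal O=(u_1^2,u_2^2)$, where the branch equations $u_1,u_2$ have linear parts $\xi,\eta$. This ideal and $(\xi^2,\eta^2)$ both contain $\mathfrak m^3$ and agree modulo $\mathfrak m^3$. So they are equal.

**Tangency.** Put $k=v+3t^2$. The cubic in (d) is $w^3-kw+2t(k-4t^2)$, so
$$K\mathcal O=(k,t^3)=(k)+\mathfrak m^3.$$
We have $V=\varepsilon_1(k-3t^2)$ and $U=\varepsilon_2(k-12t^2)$ with units $\varepsilon_i$. Equality of the linear parts means $\varepsilon_1(c)=\varepsilon_2(c)$. Hence
$$4V-U=(4\varepsilon_1-\varepsilon_2)k+12(\varepsilon_2-\varepsilon_1)t^2$$
is a unit times $k$ modulo $\mathfrak m^3$. So $K\mathcal O=\mathfrak j_c$.

**Triple point.** Here $K\mathcal O=(st,s^3+t^3)$, which contains $\mathfrak m^4$.

The three branches $r_i=r_j$ of $W$ are the curves $s=\omega^nt$, and renumbering the $r_j$ permutes them arbitrarily. Choose the numbering so that $s=\omega^nt$ is tangent to $\xi=\omega^n\eta$ for each $n$. A linear automorphism of $\mathbb C^2$ that preserves three lines is scalar. So, after dividing $s$ and $t$ by a common constant, their linear parts are $\xi$ and $\eta$. Then $U=\varepsilon(s^3-t^3)$ with $\varepsilon(c)=1$.

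Let $\alpha$ be the coefficient of $\eta^2$ in $s$, and $\beta$ that of $\xi^2$ in $t$. A linear form times $\xi^3-\eta^3$ has no $\xi^2\eta^2$ term, so $\gamma=3(\alpha-\beta)$. Modulo $\mathfrak m^4$,
$$s^3+t^3\equiv\xi^3+\eta^3,\qquad st\equiv\text{unit}\cdot(\xi\eta+\beta\xi^3+\alpha\eta^3).$$
Subtracting $\alpha(\xi^3+\eta^3)$ from the last bracket leaves $\xi\eta-\gamma\xi^3/3$. So $K\mathcal O=\mathfrak j_c$.

By the last assertion of Proposition 2 we get $K=J$. **This proves Theorem 1.** ∎

*Remark 1.* The last clause of (G3) can be dropped if the tangencies with two multiple roots are also marked in the input. They fall under case (b) and receive the ideal $(U^2,V)$.

*Remark 2.* The algorithm is that of [GLSV], because $K/(D)$ is the conductor of $P/(D)\subset A/FA$. It lies in the conductor since $\varphi(a)b\equiv\varphi(ab)$ modulo $FA$, by (1) and (2). Conversely, multiplication by a conductor element $g$ lifts to a linear form $a\mapsto\tau(ab)$ on $A$ that sends $FA$ into $(D)$. Then $Fb\in DA$, so $b\in TA$ and $g\equiv\tau(b)\in K$.

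## 5. Two complements

### Testing a candidate

A wrong choice of $\Sigma$ may make the computation fail or return an unwanted surface. To test a monic candidate $F$, compare its discriminant with $D$, check that its ideal $K$ has finitely many zeros, and apply the following criterion. This also decides whether any surface as in Theorem 1 has the given silhouette.

**Proposition 4.** *Assume (G1) and (G2). Then $S$ has ordinary singularities and the projection is good if and only if the multiple roots are: two double roots over each node, one or two double roots over each crossing, and one triple root over every other special point.*

*Proof.* Necessity is Lemma 3. For the converse we use (A)–(D). Every quadratic factor has the form $w^2-v$, $w^2-u^2$ or, over a crossing, $w^2-u^2v$, in suitable local coordinates. These germs are ordinary. Now let $f=w^3+aw+b$ be a cubic factor.

Over a cusp, $f=0$ is smooth by (A).

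Over a tangency, it is singular along a curve by (C). So $b\in\mathfrak m^2$, and $\operatorname{ord}D=3$ forces $\operatorname{ord}a=1$. The Hessian of $f$ thus has rank at least 2. The Morse lemma with parameters gives $f=X_1X_2+h(X_3)$, and $h=0$ because the singularity is not isolated. So there are two transversal sheets.

Over a triple point, $b^2+4a^3/27=r^2$ with $r\sim U$. The germs $(-b\pm r)/2$ have sum $-b$ and product $-a^3/27$. They are coprime, because $a$ and $b$ are coprime by (G2). Hence they are cubes $s^3,t^3$, and we may arrange $st=-a/3$. Since $U\sim s^3-t^3$ has three distinct tangents, $(s,t)=\mathfrak m$. So $f$ has the form (e), with three transversal sheets.

Condition (G3) holds by this description. ∎

### A general projection is good

The next statement is [GLSV, Proposition 2.1]. It is proved there using the main theorem of Ciliberto–Flamini [CF] and the theory of focal loci. We adapt instead Mather's idea of moving the centre [Ma]; compare [GP] for smooth varieties.

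**Proposition 5.** *If $S$ has ordinary singularities, its projection from a general point $p$ is good.*

*Proof.* We determine the nonlinear factors along every line $L$ through $p$.

*Lines through a pinch point $q$.* There are finitely many pinch points, so $L$ is a general line through $q$. Since $F$ is squarefree and $q$ is a double point, $L$ meets $S$ in $d-2$ further distinct points. The only nonlinear factor is therefore $w^2-\delta$. Comparing singular schemes with the standard pinch point gives
$$\mathcal O/(\delta,\delta_x,\delta_y)\cong\mathbb C\{u,v\}/(u^2,uv).$$
This ring has dimension one, and its Hilbert function begins $1,2,1$. So $\delta$ has a repeated factor, has order 3, and its cubic part is not a cube. Hence $\delta=u^2v$ in suitable local coordinates.

*Other lines.* Partition the lines of $\mathbb P^3$ not contained in $S$ into finitely many smooth locally closed families $\Gamma$, on each of which the number of distinct points of $L\cap S$ is constant. A general $p$ is a regular value of all the maps
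$$\{(L,p'):L\in\Gamma,\ p'\in L\}\longrightarrow\mathbb P^3.$$
So when $p$ moves, any line $L$ through $p$ can follow it holomorphically without any point of $L\cap S$ splitting.

Take $L=\{x=y=0\}$ in the chart $z=1$. For $\nu\in\mathbb C^2$, move $p$ to $(\epsilon\nu_1:\epsilon\nu_2:0:1)$. The moving line is $(x,y)=c(\epsilon)+\epsilon w\nu$. Let $h_j$ be the sheets at a root $q$, of degrees $n_j$. On the moving line, $h_j$ is a unit times $(w-w_q(\epsilon))^{n_j}$, with $w_q(\epsilon)$ independent of $j$. Differentiating at $\epsilon=0$ gives, on $L$,
$$w\,\partial_\nu h_j+\partial_{\dot c}h_j+\dot w_q\,h_j'\equiv0\pmod{(w-w_q)^{n_j}}. \tag{4}$$

Define
$$E=\bigoplus_q\frac{\bigoplus_j\mathbb C[w]/(w-w_q)^{n_j}}{\mathbb C\cdot(h_j')_j},\qquad\theta:\mathbb C^2\to E,\quad\theta(\nu)=(\partial_\nu h_j)_{q,j}.$$
The vector $(h_j')_j$ is nonzero and is killed by $w-w_q$. So $E$ is a $\mathbb C[w]$-module of dimension $\sum_q(m_q-1)$.

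By (4), $w\,\theta(\nu)=-\theta(\dot c)$, so the image of $\theta$ is a submodule. It surjects onto each $E/(w-w_q)E$, because the sheets at $q$ have independent normals. By Nakayama's lemma, $\theta$ is onto. In particular $\sum_q(m_q-1)\le2$.

The nonlinear factors are therefore either at most two quadratics, each of shape $w^2-v$ or $w^2-u^2$, or one cubic of shape (c), (d) or (e), according to its number of sheets. The translations of $w$ used here do not change $\theta$, since they add multiples of $(h_j')_j$.

In each case, the sheets at the multiple roots are written in terms of exactly $\dim E$ parameters in $\mathfrak m$. If the differentials of these parameters all kill $\nu$, then $\theta(\nu)=0$. As $\theta$ is onto, these differentials are independent.

Thus, in local coordinates, $D$ is a unit, or $v$, or $u^2$, or a transversal product of two such germs, or one of
$$4a^3+27b^2,\qquad v(v-9t^2)^2,\qquad(s^3-t^3)^2.$$
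Conditions (G1)–(G3) can be read from this list and the corresponding factors. ∎
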